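\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fspin}{\mathfrak{spin}}
\newcommand{\finf}{\mathfrak{inf}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbV}{\mathbb{V}}
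\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\LG}{\operatorname{LG}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spin}{\operatorname{Spin}}

\begin{document}
\title{The super-PDE for $F(4)$ in four variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize $F(4)$ as the contact symmetry superalgebra of one linear equation, the Laplace equation in four odd variables. We then classify the scalar super-PDE in at most four variables that admit $F(4)$. Up to contact equivalence and prolongation there are three, of orders two, three and four. Finally, we prove that every compatible curved analogue of the Laplace equation, or of either system of Santi and The, is flat.
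\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The exceptional Lie superalgebra $F(4)$ of Kac's list \cite{Kac} has dimension $(24|16)$. Santi and The \cite[Thm.~1.1]{ST} proved that it is the contact symmetry superalgebra of two nonlinear systems for an even function $u$. The first consists of nine equations, with $x^0,x^1,x^2$ even and $x^3,x^4$ odd:
\begin{equation}\label{E:mixed}
\begin{gathered}
u_{00}=u_{22}u_{12}^2+2u_{12}u_{23}u_{24},\quad u_{01}=\tfrac12u_{12}^2,\quad u_{02}=u_{22}u_{12}+u_{23}u_{24},\\
u_{03}=u_{12}u_{23},\quad u_{04}=u_{12}u_{24},\quad u_{12}=-u_{34},\quad u_{11}=u_{13}=u_{14}=0.
\end{gathered}
\end{equation}
The second consists of three equations of third order, with $x^0,\dots,x^3$ odd:
\begin{equation}\label{E:3}
u_{0ab}=u_{ab}u_{123},\qquad 1\le a<b\le3.
\end{equation}
Here $u_{ij}=\partial_{x^i}\partial_{x^j}u$, and so on. Our goal is to find the simplest such realization, and all realizations with the least number of variables.

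Two more equations appear. Each is a \emph{single} equation for an even function of four odd variables:
\begin{enumerate}
\item the Laplace equation
\begin{equation}\label{E:2}
u_{01}+u_{23}=0;
\end{equation}
\item the fourth order equation
\begin{equation}\label{E:4}
u_{01}+u_{23}+\frac{u_{023}u_{123}+u_{012}u_{013}}{u_{0123}}=0.
\end{equation}
\end{enumerate}

We work in the holomorphic category. A \emph{scalar super-PDE} in $p+q$ variables is a germ $\Sigma$ of a sub-supermanifold of non-zero codimension in $J^k(\bbC^{p|q},\bbC^{1|0})$ or $J^k(\bbC^{p|q},\bbC^{0|1})$. We identify it with its preimages in the higher jet-superspaces. Its \emph{contact symmetry superalgebra} $\finf(\Sigma)$ consists of the germs of contact vector fields on $J^1$ whose prolongations are tangent to $\Sigma$. Our main results are:

\begin{theorem}\label{T:real}
The contact symmetry superalgebra of each of \eqref{E:2} and \eqref{E:4} is $F(4)$.
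\end{theorem}

\begin{theorem}\label{T:class}
Let $\Sigma$ be a scalar super-PDE in at most four variables, of any order and with any number of equations, such that $\finf(\Sigma)$ contains $F(4)$. Then there are four variables, all odd, and the unknown is even. Moreover, $\Sigma$ is contact equivalent to a germ of \eqref{E:3}, \eqref{E:2} or \eqref{E:4}, or of a prolongation of \eqref{E:3} or \eqref{E:2}. In all cases $\finf(\Sigma)=F(4)$.
\end{theorem}

Thus the linear equation \eqref{E:2} minimizes the number of variables and the number of equations. In four variables it also has the least possible order, and it is the only realization of that order. The finiteness in Theorem \ref{T:class} is sharp: in five variables there are uncountably many inequivalent realizations (Remark \ref{R:five}).

Our third result shows that $F(4)$ symmetry is forced by solvability. A \emph{non-degenerate Monge--Amp\`ere equation} in four odd variables has the form
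\begin{equation}\label{E:MA}
a+\sum_{i<j}b^{ij}u_{ij}+c\Pf(u_{ij})=0,\qquad \Pf(b^{ij})-ac\ \text{ invertible},
\end{equation}
where $a,b^{ij},c$ are arbitrary even functions of $(x^i,u,u_i)$ and $\Pf(u_{ij})=u_{01}u_{23}-u_{02}u_{13}+u_{03}u_{12}$. These are the curved analogues of \eqref{E:2}. The curved analogues of \eqref{E:mixed} and \eqref{E:3} are the systems attached to the $F(4)$-supergeometries of \cite{ST}, see \S\ref{S:classes}. We call a super-PDE \emph{compatible} if each of its super-points is the jet of a formal solution.

\begin{theorem}\label{T:rigid}
Let $\Sigma$ be one of the following:
\begin{itemize}
\item[(a)] a non-degenerate Monge--Amp\`ere equation \eqref{E:MA};
\item[(b)] the third order system of an odd-contact $F(4)$-supergeometry;
\item[(c)] the second order system of a mixed-contact $F(4)$-supergeometry.
\end{itemize}
Then $\Sigma$ is compatible if and only if it is locally contact equivalent to \eqref{E:2}, \eqref{E:3} or \eqref{E:mixed}, respectively. In particular, $\finf(\Sigma)\cong F(4)$ for every compatible $\Sigma$ in these classes.
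\end{theorem}

Let us place these results among earlier work. The system \eqref{E:mixed} extends realizations of simple Lie algebras \cite{The} and of $G(3)$ \cite{KST}. After \cite{ST}, Kruglikov and Llabr\'es \cite{KL} realized $F(4)$ as the symmetry of a geometric structure on each of its $55$ flag supervarieties, and discussed encoding some of these by differential equations. Escofet, Kruglikov and The \cite{EKT} treated $D(2,1;a)$. In the classical setting, linear systems with a simple contact symmetry algebra were studied by Yamaguchi and Yatsui \cite{YY}, and invariant hypersurfaces of Lagrange--Grassmann bundles in \cite{The,AGMM}. The conformal point symmetries of the super-Laplacian are well known, see \cite[\S7]{CSS}. To our knowledge, it has not been noticed that in four odd variables they extend to $F(4)$.

The geometric origin of \eqref{E:2} is triality. The Lagrangian subspaces of the odd contact distribution form two quadrics. The structure group is transitive on the self-dual one, which therefore carries no invariant second order equation \cite[Rem.~6.4]{ST}. On the anti-self-dual one it preserves a hyperplane section, defined by the non-isotropic spinor of \cite[Rem.~6.5]{ST}. This hyperplane section is \eqref{E:2}.

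Theorem \ref{T:rigid} rests on the second Spencer cohomology groups of the two contact gradings of $F(4)$, which were deferred in \cite{ST}. We show that both are irreducible (Theorem \ref{T:H2}). Consequently, one non-trivial integrability condition detects all of the curvature.

The paper is organized as follows. In \S\ref{S:alg} we fix notation and find the subalgebras of $F(4)$ of least codimension. In \S\ref{S:jets} we recall $F(4)$-supergeometries and attach super-PDE to them. Theorems \ref{T:real} and \ref{T:class} are proved in \S\ref{S:odd}. The cohomology is computed in \S\ref{S:coh}, and Theorem \ref{T:rigid} is proved in \S\ref{S:rigid}.

\section{Algebraic aspects and large subalgebras of $F(4)$}\label{S:alg}

\subsection{Roots and contact gradings}\label{S:roots}
Let $\fg=F(4)$. Then $\fg_{\bar0}=\fso(7)\oplus\fsp(2)$ and $\fg_{\bar1}=\bbS\boxtimes\bbC^2$, where $\bbS$ is the spin module of $\fso(7)=\fso(\bbV)$. We write weights as $\mu=(\mu_1,\mu_2,\mu_3|\mu_0)=\sum\mu_i\epsilon_i+\mu_0\delta$, with
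\[
\langle\mu,\mu\rangle=\mu_1^2+\mu_2^2+\mu_3^2-3\mu_0^2 .
\]
The even roots are $\pm\delta$, $\pm\epsilon_i$, $\pm\epsilon_i\pm\epsilon_j$, and the odd roots are $\frac12(\pm1,\pm1,\pm1|\pm1)$.

There are two contact gradings $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$. Put $\fm=\fg_{<0}$ and $\fp=\fg_{\ge0}$. We choose signs so that $\fm$ is spanned by \emph{positive} root vectors, for the simple systems I and IV of \cite[Table 1]{ST} respectively.
\begin{itemize}
\item[(i)] In the \emph{odd case}, $\mu$ has degree $-2\mu_0$ and $\fg_0=\bbC\oplus\fspin(7)$. The simple roots are $\frac12(-1,-1,-1|1)$, $\epsilon_3$, $\epsilon_2-\epsilon_3$, $\epsilon_1-\epsilon_2$. The Weyl vector is $\rho=(\frac52,\frac32,\frac12|-\frac32)$ and the highest root is $\delta$.
\item[(ii)] In the \emph{mixed case}, $\mu$ has degree $-\mu_1-\mu_2$ and $\fg_0=\bbC\oplus\mathfrak{osp}(4|2;2)$. The simple roots are $\frac12(1,-1,-1|1)$, $\frac12(-1,1,1|1)$, $\frac12(1,-1,1|-1)$, $\epsilon_2-\epsilon_3$. Both $\rho$ and the highest root equal $(1,1,0|0)$.
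\end{itemize}
The Casimir element $\Omega$ acts on a highest weight vector of weight $\mu$ by $\langle\mu,\mu+2\rho\rangle$. In particular, it acts on $\fg$ by $6$.

\subsection{Subalgebras of least codimension}
Maximal graded subalgebras of $F(4)$ are studied in \cite{LL}. We need the following statement about arbitrary sub-superalgebras, which we prove directly.

\begin{prop}\label{P:codim}
Let $\fs\subsetneq\fg$ be a subalgebra of codimension $(e|o)$ with $e+o\le9$. Then $(e|o)=(1|8)$, and $\fs$ is conjugate to the parabolic $\fp$ of the odd contact grading.
\end{prop}

\begin{proof}
Suppose first that $\fs\supset\fso(7)$. Then $\fs_{\bar1}=\bbS\boxtimes U$, and $U\ne\bbC^2$ because $\fg_{\bar1}$ generates $\fg$. Hence $U$ is a line, $o=8$, and $\fs\cap\fsp(2)$ must be the whole stabilizer of $U$. This is the claim.

Suppose now that $\fs\not\supset\fso(7)$. A proper subalgebra of $\fso(7)$ has codimension at least $5$, with equality only for the stabilizer $\fq$ of a null line in $\bbV$. So $e\ge5$ and $o\le4$. If $o=4$, then $e=5$ and $\fs\cap\fso(7)=\fq$. As $\fs_{\bar0}$ normalizes $\fq$, it equals $\fq\oplus\fsp(2)$. The composition factors of $\fg_{\bar1}$ for this algebra have dimension $8$, which contradicts $o=4$.

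Let then $o\le3$, and let $X=(A,B)\in\fg_{\bar0}$ be orthogonal to $\fs_{\bar0}$. Invariance of the Killing form gives $[X,\fs_{\bar1}]\subset\fs_{\bar1}^\perp$, so $X$ has rank at most $2o\le6$ on $\bbS\boxtimes\bbC^2$. A non-zero $B$ has a non-zero off-diagonal entry in some basis, which forces rank at least $8$. Thus $B=0$, and the skew endomorphism $A$ of $\bbS$ has rank at most $2$.

We obtain a space of dimension $e\ge5$ of decomposable bivectors in $\fspin(7)\subset\Lambda^2\bbS$. Any linear space of decomposable bivectors of dimension at least $4$ has the form $s\wedge U$ with $0\neq s\in\bbS$. Since $\fspin(7)$ is the orthogonal complement of $\bbV$ in $\Lambda^2\bbS$, the space $U$ is orthogonal to the Clifford product $\bbV\cdot s$. The annihilator of $s$ in $\bbV$ is isotropic, so $\dim\bbV\cdot s\ge4$. Hence $\dim U\le4$, a contradiction.
\end{proof}

\section{Jet-superspaces and $F(4)$-supergeometries}\label{S:jets}

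\subsection{Contact vector fields}
Let $J^k=J^k(\bbC^{p|q},\bbC^{1|0})$, where $(p|q)=(0|4)$ in the odd case and $(3|2)$ in the mixed case. As in \cite[\S4]{ST}, $J^k$ is a chart of the space of jets of Legendrian sub-supermanifolds, and pointwise statements refer to the functor of points. We write $D_i$ for the total derivatives and $\bS_f$ for the contact vector field with generating superfunction $f$. The contact distribution $\cC$ on $J^1$ has the frame $\bE=(\partial_{x^i}+u_i\partial_u,\ \partial_{u_i})$.

Give $x^i,u_i$ degree $1$ and $u$ degree $2$, and let $\cP=\bigoplus\cP_d$ be the polynomials on $J^1$. The polynomial contact fields form the graded Lie superalgebra $\fk$ with $\fk_d=\{\bS_f:f\in\cP_{d+2}\}$. Its negative part is $\fm$. It acts simply transitively on $J^1$, commutes with $\bE$, and annihilates the jet coordinates of order at least $2$. The structure algebra of $\cC$ is $\fk_0=\mathfrak{cspo}(\fg_{-1})$. For a contact field $X$, define a $\fk_0$-valued function $A_X$ by $[X,\bE]=\bE A_X$.

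An \emph{$F(4)$-supergeometry} is a reduction of the structure group of $\cC$ to the group $G_0$ of $\fg_0$. After a linear contact transformation, it is given near the origin by a frame $\bE\exp\phi$. Here $\phi$ is an even $\fk_0$-valued function vanishing at the origin, which may be taken with values in a fixed complement of $\fg_0$. The geometry is \emph{flat} if it is locally equivalent to the one with $\phi=0$. Set
\[
N=\fk_0/\fg_0,\qquad \cE=\cP\otimes N,\qquad \Theta:\fk\to\cE,\quad\Theta X=A_X\bmod\fg_0 .
\]
The map $\Theta$ preserves degrees. We use the following results of Santi and The.

\begin{theorem}[{\cite[Thms.~3.6, 3.8, 5.10, 6.9]{ST}}]\label{T:ST}
In both cases, the symmetry superalgebra of the flat geometry is $\ker\Theta\cong\fg$. It is the largest graded subalgebra of $\fk$ with non-positive part $\fm\oplus\fg_0$. The $\fg_0$-module $N$ is irreducible.
\end{theorem}

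\begin{cor}\label{C:max}
Let $\fs\supsetneq\fg$ be a Lie superalgebra of germs of contact fields at the origin. Then every non-zero element of $\fk_0$ is the lowest order term of an element of $\fs$.
\end{cor}

\begin{proof}
The lowest order terms form a graded subalgebra $\gr\fs\subset\fk$ with $\gr\fs\supsetneq\fg$. By Theorem \ref{T:ST}, its degree zero part is larger than $\fg_0$, and hence equals $\fk_0$.
\end{proof}

\subsection{Three classes of super-PDE}\label{S:classes}
In the odd case, the Lagrangian Grassmannian of $\bbC^8$ has two components. Each is the null quadric of a half-spin module of $\fso(8)$, and on the chart $J^2$ this embedding is $[1:u_{ij}:\Pf(u_{ij})]$. By triality, the conjugates of $G_0=\bbC^\times\cdot\Spin(7)$ in $\operatorname{CO}(8)$ are exactly the stabilizers of the smooth hyperplane sections of either quadric. The group $G_0$ is transitive on one component $\LG_+$. On the other component $\LG_-$ it has two orbits, namely the hyperplane section and its complement.

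\smallskip
(a) It follows that an odd-contact $F(4)$-supergeometry is the same thing as a field of smooth hyperplane sections of one component of $\LG(\cC)$. In a chart $J^2$ of that component, such a field is precisely an equation \eqref{E:MA}, because $\Pf(b^{ij})=ac$ is the dual quadric. A smooth hyperplane section is connected and spans its hyperplane. Hence any germ of the equation has the same symmetries as the geometry.

\smallskip
(b) The same geometry distinguishes a line $\ell\subset L$ in each $L\in\LG_+(\cC)$ \cite[Prop.~6.3]{ST}. Every Legendrian with tangent planes in $\LG_+(\cC)$ thus carries a distribution of rank $(0|1)$. The \emph{third order system} of the geometry is the condition that this distribution be Frobenius integrable. If it is spanned by $\bX=D_0+\sum_{a=1}^3v^aD_a$, with $v^a$ even functions on $J^2$, then $\bX^2=\sum\bX(v^a)D_a$. So the system is
\begin{equation}\label{E:Xv}
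\bX(v^a)=0,\qquad a=1,2,3.
\end{equation}
For the flat geometry in the coordinates of \cite[\S6.3]{ST}, one has $(v^a)=-(u_{23},u_{31},u_{12})$, and \eqref{E:Xv} is \eqref{E:3}. In general \eqref{E:Xv} is affine in the third derivatives, and its linear part depends only on the map $L\mapsto\ell$ in one fibre. Its symbol is therefore the line $\Lambda^3\ell^\perp\subset\Lambda^3L^*$, as in the flat case.

\smallskip
(c) In the mixed case, the fibre of \eqref{E:mixed} is open in a $G_0$-orbit of Lagrangian subspaces \cite[\S5]{ST}. For any geometry, this orbit defines a subbundle of $\LG(\cC)$, which is its \emph{second order system}.

\section{The odd contact grading and its invariant super-PDE}\label{S:odd}

In four odd variables there are no derivatives of order greater than four, so we regard all equations as lying in $J^4$. The action of $\fm$ gives $J^4=J^1\times\cF$, where $\cF$ is the fibre over the origin. The points of $\cF$ are the polynomials $u(x)$ without constant and linear terms, and $\bS_f\in\fk_{\ge0}$ acts on them by $\dot u=f(x,u,u_i)$. The $\fg$-invariant equations are exactly the products $J^1\times\Sigma_o$ with $\Sigma_o\subset\cF$ invariant under $\fp$. Throughout, $r=u_{0123}$.

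\subsection{The Laplace equation}\label{S:Laplace}
Equation \eqref{E:2} has the form \eqref{E:MA} with constant coefficients and $\Pf(b^{ij})-ac=1$. By \S\ref{S:classes}(a), it defines an odd-contact geometry that is constant in the frame $\bE$, and hence flat. By Theorem \ref{T:ST}, its contact symmetry superalgebra is a graded copy $\fg\subset\fk$ of $F(4)$. This proves the first half of Theorem \ref{T:real}.

We need the action of $\fp$ on $\cF$ explicitly. Put
\[
w=u_{01}+u_{23},\qquad w_i=D_iw,\qquad \omega=w_0w_1+w_2w_3,\qquad \Phi=wr+\omega .
\]
Then $(w_0,w_1,w_2,w_3)=(u_{023},u_{123},u_{012},u_{013})$, and \eqref{E:4} is $\Phi=0$, $r\neq0$. As coordinates on $\cF$ we take $w,w_i,r$ and the five trace-free second derivatives $y$. The prolongations of \eqref{E:2} are $\{w=w_i=0\}$ and $\{w=w_i=r=0\}$.

\smallskip
\emph{Linear symmetries.} Harmonic quadratic polynomials act by the translations $\partial_y$. The algebra $\fsp(4)$ fixes $w,r,\omega$ and acts irreducibly on the $w_i$. The functions $u$ and $\sum x^iu_i-2u$ give the scalings
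\[
H_1=y\partial_y+w\partial_w+\textstyle\sum w_i\partial_{w_i}+r\partial_r,\qquad H_2=\sum w_i\partial_{w_i}+2r\partial_r .
\]
These fields span a subalgebra of $\fg_0$ of codimension $5$ that contains the centre. Such a subalgebra is maximal.

\smallskip
\emph{Special conformal symmetries.} Let $\Delta=\partial_{x^0}\partial_{x^1}+\partial_{x^2}\partial_{x^3}$, $\varrho=x^0x^1+x^2x^3$ and $\mathsf e=\sum x^i\partial_{x^i}$. From $[\Delta,x^1]=\partial_{x^0}$, $[\Delta,\varrho]=\mathsf e-2$ and $[\Delta,\mathsf e]=2\Delta$ we get
\[
\Delta\circ\big(\varrho\,\partial_{x^0}-x^1(\mathsf e-3)\big)=\big(\varrho\,\partial_{x^0}-x^1(\mathsf e-1)\big)\circ\Delta .
\]
So the first order operator on the left defines an element of $\fg_1$. The one on the right sends $\Delta u=w+\sum x^iw_i-r\varrho$ to $\varrho w_0+x^1w$. Up to sign, this element therefore acts on $\cF$ by $w\partial_{w_1}+w_0\partial_r$. Applying $\fsp(4)$, we obtain the fields
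\[
K_i=w\,\partial_{w_i}-(\partial_{w_i}\omega)\,\partial_r,\qquad\text{with}\quad K_i\Phi=0 .
\]

\smallskip
\emph{A non-point symmetry.} Let $X$ be the prolongation of $\bS_{u_0u_2}\in\fk_0$. It satisfies $Xu_j=0$ and $XD_i=D_iX+u_{i0}D_2-u_{i2}D_0$. This recursion gives
\begin{align*}
Xw&=-u_{02}w,& Xw_0&=-2u_{02}w_0,& Xw_1&=-u_{02}w_1-u_{12}w_0+u_{23}w_2,\\
Xr&=-2u_{02}r+2w_0w_2,& Xw_2&=-2u_{02}w_2,& Xw_3&=-u_{02}w_3-u_{03}w_2-u_{01}w_0 .
\end{align*}
The first formula shows that $X\in\fg_0$. Combining all six, we find
\begin{equation}\label{E:XPhi}
X\Phi=-3u_{02}\Phi+3ww_0w_2 .
\end{equation}
The element $[K_2,[K_0,X]]$ lies in $\fg_2$, so it acts on $\cF$ by a multiple of $\partial_r$. It sends $\Phi$ to $K_2K_0X\Phi=3w^3$. Hence
\begin{equation}\label{E:g2}
[K_2,[K_0,X]]=3w^2\partial_r .
\end{equation}
The linear symmetries and $X$ generate $\fg_0$. Since $\fg_1$ is irreducible and generates $\fg_2$, adding $K_1$ generates $\fp$.

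\subsection{The fourth order equation}

\begin{proof}[End of the proof of Theorem \ref{T:real}]
The linear symmetries and the $K_i$ multiply $\Phi$ by constants. Since $w_0w_2\omega=0$, we can rewrite \eqref{E:XPhi} for $r\ne0$ as
\[
X\Phi=3\big(r^{-1}w_0w_2-u_{02}\big)\Phi .
\]
So \eqref{E:4} is $\fg$-invariant. Its reduced fibre projects onto a germ of the hypersurface $w=0$ in $\LG_-$. An even symmetry vanishing at the origin acts on $\LG_-$ through its degree zero term, and must be tangent to this hypersurface. As $\fk_0$ is transitive on $\LG_-$, Corollary \ref{C:max} shows that all symmetries lie in $\fg$.
\end{proof}

\subsection{The classification}

\begin{lemma}\label{L:action}
Suppose that $\fg$ acts non-trivially by germs of contact fields on the first jet-superspace of one unknown in $n\le4$ variables. Then the unknown is even and there are four odd variables. Moreover, the action is contact equivalent to that on the flat odd-contact geometry.
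\end{lemma}

\begin{proof}
The jet-superspace has total dimension $2n+1\le9$. Suppose that all fields vanish at the base point. The stabilizer of a homogeneous line in the tangent space has total codimension at most $8$, so it is $\fg$ by Proposition \ref{P:codim}. Since $\fg=[\fg,\fg]$, the linear parts vanish. For the same reason the fields then vanish to infinite order, which is absurd.

The isotropy subalgebra is therefore proper. By Proposition \ref{P:codim} it is $\fp$, the action is transitive, and the dimension is $(1|8)$. The jet-superspace has dimension $(2p+1|2q)$ for an even unknown and $(n|n+1)$ for an odd one, which gives the parities. A transitive germ is determined by its isotropy subalgebra. Finally, $\fg_{-1}$ is the only $\fp$-submodule of $\fg/\fp$ of codimension $(1|0)$, so the contact distributions agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}]
By Lemma \ref{L:action}, we may assume that $\Sigma=J^1\times\Sigma_o$, with $\Sigma_o$ a $\fp$-invariant germ at a point $z$. Odd coordinates vanish at $z$. The tangent space $T$ of $\Sigma_o$ at $z$ is a proper subspace. It contains the values at $z$ of the fields of $\fp$, and it is stable under the linear parts of those that vanish at $z$. Let $L$ be the Lagrangian subspace underlying $z$.

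\smallskip
\emph{Case 1: $L\in\LG_-$.} Using $G_0$, we move $z$ into the chart of \S\ref{S:Laplace}. Since $\Sigma_o$ is invariant under $\partial_y$, we may forget $y$ and work in $\bbC^{2|4}$ with coordinates $(w,r|w_i)$.

If $w(z)\ne0$, then $H_1$, the $K_i$ and \eqref{E:g2} span the whole tangent space, which is impossible. So $w(z)=0$, and the $K_i$ vanish at $z$. Their linear parts take $\partial_w$ to each of the $\partial_{w_i}$, take these to $\partial_r$, and kill $\partial_r$. Hence
\[
T=0,\qquad T=\langle\partial_r\rangle\qquad\text{or}\qquad T=\langle\partial_r,\partial_{w_0},\dots,\partial_{w_3}\rangle .
\]

If $r(z)=0$, then invariance under the Euler field $H_1$ makes $\Sigma_o$ linear, so $\Sigma_o=T$. We obtain \eqref{E:2} and its two prolongations.

Let $r(z)\neq0$. Then $H_2$ shows that $\partial_r\in T$. If $T=\langle\partial_r\rangle$, then $\Sigma_o$ is the integral curve $w=w_i=0$ of $H_2$, which is the first prolongation of \eqref{E:2}. Otherwise $\Sigma_o$ is a graph $w=g(r,w_i)$. By $\fsp(4)$-invariance,
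\[
g=g_0(r)+g_1(r)\,\omega+g_2(r)\,\omega^2 .
\]
Invariance under $2H_1-H_2$ gives $g_0=g_2=0$. Invariance under $H_2$ then gives $g_1=-\lambda/r$ with $\lambda\in\bbC$. On this graph
\[
K_1(wr+\lambda\omega)=(1-\lambda)ww_0=\lambda(\lambda-1)\,r^{-1}w_0w_2w_3 .
\]
So $\lambda=0$ or $\lambda=1$, and these values give \eqref{E:2} and \eqref{E:4}.

\smallskip
\emph{Case 2: $L\in\LG_+$.} We use the chart in which $\fg$ is the symmetry superalgebra of \eqref{E:3}. As $G_0$ is transitive on $\LG_+$, we may assume that $u_{ij}(z)=0$, and $T_{\bar0}$ projects onto the six directions $\partial_{u_{ij}}$. By \cite[Table 8]{ST}, $\fp$ contains the algebra $\fsl(3)$ acting on $x^1,x^2,x^3$, the grading element, and the fields generated by
\begin{align*}
f_0&=-\big(u+\tfrac13(u_1x^1+u_2x^2+u_3x^3)\big)x^0+\tfrac13x^1x^2x^3,\\
f_1&=-\big(u+\tfrac13u_0x^0+\tfrac23u_2x^2+\tfrac23u_3x^3\big)x^1-\tfrac13u_2u_3x^0 .
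\end{align*}
From $f_0$ we get $\partial_{u_{123}}\in T$. By $\fsl(3)$-invariance, $T_{\bar1}$ is either this line or the whole odd tangent space.

If $r(z)\ne0$, the grading element gives $\partial_r\in T$. Since $T$ is proper, it has dimension $(7|1)$ and is spanned by values of $\fp$. So $\Sigma_o$ is the orbit of $z$. The same holds for the germ of \eqref{E:3} at $z$, and the two germs coincide.

Let $r(z)=0$. The field of $f_1$ vanishes at $z$. Its linear part sends $x^0x^2x^3$ to $\pm\frac23x^0x^1x^2x^3$. If $T_{\bar1}$ were the whole odd tangent space, then $\partial_r\in T$, and $T$ would not be proper. So $\dim T=(6|1)$ or $(7|1)$. In the first case $\Sigma_o$ is the orbit of $z$. It equals the prolongation of \eqref{E:3}, which is obtained by adding $r=0$ and has fibre of dimension $(6|1)$. In the second case $\Sigma_o$ is a graph over $(u_{ij},r,u_{123})$. By the previous paragraph it agrees with \eqref{E:3} near points with $r\ne0$, and hence everywhere.

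\smallskip
Finally, each prolongation is $\fg$-invariant and projects onto the original equation, so it has the same contact symmetries. Thus $\finf(\Sigma)=\fg$ in all cases.
\end{proof}

The three equations are inequivalent, since they have different orders. The classification also characterizes \eqref{E:2} by the number of its symmetries.

\begin{cor}
Let $\Sigma=\{F(x^i,u,u_i,u_{ij})=0\}$ be an even equation for an even function of four odd variables, with $\Pf(\partial F/\partial u_{ij})$ invertible. Then $\dim\finf(\Sigma)\le(24|16)$. Equality holds if and only if $\Sigma$ is contact equivalent to \eqref{E:2}.
\end{cor}

\begin{proof}
Move the base point to the origin of $J^2$, and give $x^i,u_{ij},u_i,u$ the degrees $1,1,2,3$. As $F$ is even, a linear change of the $x^i$ makes $F=w+(\text{terms of degree}\ge2)$. The lowest order term of a symmetry is then a symmetry of $w=0$, so $\gr\finf(\Sigma)\subset\fg$. In case of equality, lift the element of $\fg$ that defines this grading. The eigenspaces of the lift split the filtration, so $\finf(\Sigma)\cong\fg$. Now apply Theorem \ref{T:class}.
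\end{proof}

\begin{rem}\label{R:five}
In the mixed case, the reduced Lagrangian Grassmannian has two components $\LG(3,6)\times\bbP^1$, of dimension $7$. On one of them, both the centre of $\fg_0$ and $\fsp(2)$ act trivially, so the orbits have dimension at most $6$. Each corresponding $G_0$-orbit defines a second order system in five variables, and by Corollary \ref{C:max} its contact symmetry superalgebra is $\fg$. An equivalence between two of them that fixes the origin has linear part in the normalizer of $\fg_0$. This normalizer is a finite extension of $G_0$, so there are uncountably many equivalence classes.
\end{rem}

\section{The second Spencer cohomology groups}\label{S:coh}

\subsection{First order deformations}
The Jacobi identity gives
\[
A_{[X,Y]}=XA_Y-(-1)^{|X||Y|}YA_X+[A_X,A_Y].
\]
Hence $X\cdot\phi=X\phi+[A_X,\phi]$ makes $\cE$ a $\fg$-module, and $\Theta$ is equivariant. Geometrically, $\cE$ consists of the polynomial first order deformations of the flat geometry, and $\Theta X$ is the deformation induced by the flow of $X$. Put
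\[
\cW=\cE/\Theta\fk=\textstyle\bigoplus_{d\ge1}\cW_d .
\]

Let $\fn$ be $\fm$ or $\fm_{\bar0}$. The $\fm$-module $\cP$ is the graded dual of $U(\fm)$, which is free over $U(\fn)$. So $\fk\cong\cP$ and $\cE$ have no higher $\fn$-cohomology, and we obtain exact sequences
\begin{equation}\label{E:seq}
\begin{gathered}
0\to\fg^{\fn}\to\fk^{\fn}\to(\Theta\fk)^{\fn}\to H^1(\fn,\fg)\to0,\\
0\to(\Theta\fk)^{\fn}\to\cE^{\fn}\to\cW^{\fn}\to H^2(\fn,\fg)\to0 .
\end{gathered}
\end{equation}
Since $\cE^{\fm}=\cE_0=\Theta\fk_0$, we have $\cW^{\fm}\cong H^2(\fm,\fg)$. Following Kostant's method \cite{Kos}, we locate this group with the Casimir element.

\begin{lemma}\label{L:Cas}
The highest weight $\mu$ of any $\fg_0$-composition factor of $\cW_d^{\fm}$ satisfies $\langle\mu,\mu+2\rho\rangle=6$.
\end{lemma}

\begin{proof}
The operator $\Omega-6$ preserves degrees and commutes with $\fm$. It vanishes on $\fk^{\fm}=\fk_{-2}\subset\fg$, and hence on $\fk$ by induction on the degree. It then vanishes on $\cE^{\fm}=\Theta\fk_0$, and so on $\cE$ and $\cW$ by the same induction. On $\fm$-invariants, $\Omega$ acts through a central element of $U(\fg_0)$, whose value on the given factor is $\langle\mu,\mu+2\rho\rangle$.
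\end{proof}

\subsection{The two contact gradings}

\begin{theorem}\label{T:H2}
For both contact gradings, $H^2(\fm,\fg)$ is an irreducible $\fg_0$-module. It is isomorphic to the lowest non-zero component $\cW_{d_0}$ of $\cW$.
\begin{itemize}
\item[(i)] In the odd case, $d_0=2$, the dimension is $(105|0)$, and the highest weight is $(2,1,0|-1)$.
\item[(ii)] In the mixed case, $d_0=1$, the dimension is $(80|80)$, and the highest weight is $\frac12(1,-3,5|1)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Here $N\cong\bbV$ and $\cP=\bbC[t]\otimes\Lambda\bbS$ as $\fso(7)$-modules, with $t$ of degree $2$ and $\Lambda$ the classical exterior algebra. Only two weights $m$ of $\bbS$ have $m_1+m_2>0$, and for them $m_1+m_2=1$. So every $\fso(7)$-weight $m$ of $\cE$ satisfies $m_1+m_2\le3$. For a highest weight $(m|-d/2)$ of $\cW_d^{\fm}$, Lemma \ref{L:Cas} and dominance give
\[
6+\tfrac92d+\tfrac34d^2=|m|^2+5m_1+3m_2+m_3\le(m_1+m_2)^2+5(m_1+m_2)\le24 .
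\]
Hence $d\le2$. From $\dim\cW_d=\dim\cE_d-\dim\fk_d+\dim\fg_d$ we get
\[
\dim\cW_1=56-64+8=0,\qquad\dim\cW_2=203-99+1=105 .
\]
So $\cW^{\fm}=\cW_2$. The weight $(2,1,0)$ is maximal in $\cE_2$ and does not occur in $\Lambda\bbS$, so it is a highest weight of $\cW_2$. The corresponding irreducible module has dimension $105$.

\smallskip
(ii) Write $[abc]$ for the irreducible $(\fg_0)_{\bar0}$-module of a given degree whose highest weight has $a=\mu_1-\mu_2$, $b=2\mu_3$, $c=2\mu_0$. By the proof of \cite[Thm.~3.6]{ST},
\[
N=[240]+[020]+[131].
\]
We first compute $\cW^{\fn}$ for $\fn=\fm_{\bar0}$. The space $\cP^{\fn}=\bigoplus\Lambda_d$ consists of the polynomials in the four odd coordinates, so
\[
\Lambda_0=\Lambda_4=[000],\qquad\Lambda_1=\Lambda_3=[011],\qquad\Lambda_2=[020]+[002].
\]
The algebra $\fn$ is the contact nilradical of $\fso(7)$, so Kostant's theorem \cite{Kos} applies. Let $\rho_0=(\frac52,\frac32,\frac12)$, and consider the irreducible $\fso(7)$-module of highest weight $(\xi_1,\xi_2,\xi_3)-\rho_0$. Its first $\fn$-cohomology has highest weight $(\xi_1,\xi_3,\xi_2)-\rho_0$. Its second has highest weights $(\xi_2,\xi_3,\xi_1)-\rho_0$ and $(\xi_1,-\xi_3,\xi_2)-\rho_0$.

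Apply this to the adjoint, trivial and spin modules, and write $H^{d,j}$ for the degree $d$ part of $H^j(\fn,\fg)$. For $d\ge1$ and $j\le2$, the non-zero groups are
\[
H^{1,1}=[122],\qquad H^{1,2}=[340]+[160]+[051],\qquad H^{2,2}=[222]+[042]+[331].
\]
By \eqref{E:seq}, $\cW^{\fn}_d=\Lambda_d\otimes N-\Lambda_{d+2}-H^{d,1}+H^{d,2}$ for $d\ge1$. The Clebsch--Gordan rule now gives Table \ref{F:W}, and $\cW_d^{\fn}=0$ for $d>4$.

\begin{table}[h]
\[
\begin{array}{|c|l|l|}\hline
d&\text{even part}&\text{odd part}\\\hline\hline
1&[340],[160],[140],[120],[142]&[251],[231],[051],[031]\\\hline
2&[260],[240],[220],[040],[020],&[331],[151],[131],[131],\\
&[242],[222],[042],[022]&[111],[133]\\\hline
3&[140],[120],[142],[122]&[251],[231],[031],[011]\\\hline
4&[240],[020]&[131]\\\hline
\end{array}
\]
\caption{The $\fm_{\bar0}$-invariants of $\cW_d$ for the mixed contact grading}
\label{F:W}
\end{table}

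The highest weight $\mu$ of a composition factor of $\cW_d^{\fm}$ must occur in Table \ref{F:W}. For it, Lemma \ref{L:Cas} reads
\[
2a^2+b^2-3c^2=32-2(d-2)^2 .
\]
The only entries satisfying this are $[251]$ for $d=1,3$ and $[240]$ for $d=4$.

For $d=3$, the odd simple root $\alpha=\frac12(1,-1,-1|1)$ of $\fg_0$ has $\langle\mu,\alpha\rangle=-1\neq0$. So $\mu-\alpha$ would be a weight of $\cW_3^{\fn}$. This is impossible, since it has $b=6$.

For $d=4$, the sequences \eqref{E:seq} show that $\cE^{\fn}\to\cW^{\fn}$ is bijective in degrees $3$ and $4$. An element of $\cW^{\fm}_4$ therefore lifts to an element of $\cE_4^{\fn}$ that is killed by $\fm_{\bar1}$. Since $\cE_4^{\fm}=0$, it vanishes.

Thus $\cW^{\fm}=\cW_1$. The entry $[251]$ occurs there once, so $\cW_1$ is irreducible. Its dimension is read from the table.
\end{proof}

\begin{cor}\label{C:socle}
Every non-zero $\fg$-submodule of $\cW$ contains $\cW_{d_0}$.
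\end{cor}

\begin{proof}
Since $\fm$ lowers degrees, the submodule meets $\cW^{\fm}=\cW_{d_0}$, which is irreducible.
\end{proof}

\section{Compatible super-PDE are flat}\label{S:rigid}

\subsection{The first integrability condition}
Consider one of the classes of \S\ref{S:classes}. In class (a), the four equations obtained by differentiating \eqref{E:MA} determine the four third derivatives, by non-degeneracy. In that class we replace $\Sigma$ by this first prolongation.

In each class, the equations of the next prolongation are affine in the new derivatives. Their linear part is a bundle map over $\Sigma$ of constant rank. Indeed, in classes (a) and (b) it is injective on the single unknown $u_{0123}$, and in class (c) the fibres of $\Sigma$ are $G_0$-homogeneous. The inhomogeneous part defines a section $\sfT$ of the cokernel bundle. This section is natural under contact transformations and depends holomorphically on a finite jet of $\phi$.

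If a germ of $\Sigma$ is compatible, then $\sfT$ vanishes on it. The fibres of $\Sigma\to J^1$ are connected, so $\sfT$ then vanishes over a neighbourhood in $J^1$.

The three flat equations are compatible, because the Taylor polynomial of any of their jets is a solution. For \eqref{E:mixed} and \eqref{E:2} this is clear. For \eqref{E:3}, all third derivatives are multiples of the odd quantity $u_{123}$, so $u_{ab}u_{123}$ is constant along the cubic Taylor polynomial. Hence $\sfT$ has a well-defined linearization $\sfT'$ at the flat geometry. We regard it as a linear map on $\cE$, using odd parameters for odd elements.

\begin{prop}\label{P:exact}
In all three classes, $\ker\sfT'=\Theta\fk$.
\end{prop}

\begin{proof}
By naturality, $\ker\sfT'$ is a $\fg$-submodule containing $\Theta\fk$. By Corollary \ref{C:socle}, it is enough to find one element of $\cE_{d_0}$ outside it. Let $h_{ij}(x)$ be supersymmetric and homogeneous of degree $d_0$. Adding $\tau\sum_jh_{ij}\partial_{u_j}$ to the frame field $\partial_{x^i}+u_i\partial_u$ is a deformation of degree $d_0$. In the fibrewise data, it replaces $u_{ij}$ by $u_{ij}-\tau h_{ij}$.
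\begin{itemize}
\item[(a)] Take $h_{01}=x^0x^2$. Applying $D_2D_0$ to $u_{01}+u_{23}=\tau x^0x^2$ gives $0=\tau$.
\item[(b)] Take $h_{23}=x^0x^3$. The first equation of \eqref{E:Xv} becomes
\[
u_{023}=(u_{23}-\tau x^0x^3)u_{123}+\tau(x^3+u_{12}x^0).
\]
Applying $D_3$ and evaluating at the origin of $J^3$ gives $0=\tau$.
\item[(c)] Take $h_{13}=x^3$. Applying $D_3$ to $u_{13}=\tau x^3$ gives $0=\tau$.
\end{itemize}
In each case a component of $\sfT$ at the origin equals $\tau$, so $\sfT'\neq0$ on $\cE_{d_0}$.
\end{proof}

\subsection{Convergence and conclusion}

\begin{lemma}\label{L:conv}
An $F(4)$-supergeometry that is formally flat at the origin is flat near the origin.
\end{lemma}

\begin{proof}
We use a standard fact: if a system expresses all first derivatives of the unknowns as holomorphic functions of the variables and the unknowns, then its formal solutions converge. On a supermanifold, this follows by expanding in the odd coordinates.

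Let $\gamma=\exp\phi$. A field $X=\bS_f$ is a symmetry if and only if
\[
\gamma^{-1}(X\gamma)+\gamma^{-1}A_X\gamma\equiv0\pmod{\fg_0}.
\]
Give the fields of $\bE$ order $1$ and $\partial_u$ order $2$. This is then a linear system of order $2$ for $f$, whose principal part at the origin is $f\mapsto\Theta\bS_f$. Differentiate it by all products of three fields of $\bE$. At the origin, the principal parts of the resulting equations are functionals on $\cP_5$ with common kernel $\fg_3=0$, so they span $\cP_5^*$. Near the origin we can therefore solve for all derivatives of $f$ of order $5$ in terms of lower ones. Since $\bE$ is bracket-generating, the derivatives of order at most $4$ satisfy a system of the above kind. Hence every formal symmetry converges.

A formal equivalence with the flat geometry therefore maps a basis of $\fm$, which is a holomorphic frame on $J^1$, to another holomorphic frame. This is again a system of the above kind, so the equivalence converges.
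\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rigid}]
We have seen that the flat equations are compatible. Conversely, let $\Sigma$ be compatible, so that $\sfT=0$. Write $\phi=\phi_d+\phi_{d+1}+\cdots$, with $d\ge1$ and values in the fixed complement of $\fg_0$, which we identify with $N$. The dilation $(x^i,u,u_i)\mapsto(\tau x^i,\tau^2u,\tau u_i)$ produces equivalent geometries
\[
\phi^\tau=\tau^d\phi_d+O(\tau^{d+1}),
\]
for all of which $\sfT=0$. Taking the coefficient of $\tau^d$ gives $\sfT'(\phi_d)=0$. By Proposition \ref{P:exact}, $\phi_d=\Theta Y$ for an even $Y\in\fk_d$.

Pulling back by the time one flow of $-Y$ changes $\phi$ by $-\Theta Y$ and terms of degree greater than $d$. So it removes $\phi_d$. Repeating this for $d+1,d+2,\dots$ gives a formal equivalence with the flat geometry. By Lemma \ref{L:conv} the geometry is flat, and $\Sigma$ is locally equivalent to the corresponding flat equation.
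\end{proof}

\end{document}
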